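# The Coherence Cost of Quantum Channels: A Single-Letter Formula and Irreversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum channel can be used to generate coherence, and it can be simulated by consuming coherence. For states, the corresponding two rates coincide under *maximally incoherent operations* (MIOs). It has been open whether they coincide for channels when generation may be adaptive. This paper answers the question in the negative. The *simulation cost* of every finite-dimensional channel is first characterized by a single-letter variational expression. The cost is additive, and is given to accuracy $\epsilon$ by a semidefinite program of size polynomial in the dimension and in $1/\epsilon$. It is then shown that the cost strictly exceeds the *generating capacity* for every qubit gate other than the incoherent and Hadamard-type gates. In dimension $d$ the gap can be almost as large as possible: some unitary gates cost $\ln d-O(\ln\ln d)$ while their capacity is bounded by an absolute constant.

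## I. Introduction

The resource theory of coherence quantifies superposition relative to a fixed basis [1], [2]. Diagonal states are free, and the largest class of free operations, the MIOs, consists of the channels that keep diagonal states diagonal. For states this theory is asymptotically reversible: the coherence needed to prepare a state equals the coherence that can be distilled from it [3], [4].

A channel $\mathcal N$ also has two rates. Its generating capacity $C_{\rm gen}(\mathcal N)$ is the coherence that an adaptive protocol can extract per use. Its simulation cost $C_{\rm sim}(\mathcal N)$ is the coherence per use needed to implement many copies with vanishing error. Díaz *et al.* [6] raised the question of whether the two agree under MIOs. Liu and Winter [7] list this question and the evaluation of the cost as open problems.

### A. Known Results on Channel Coherence

Earlier work falls into two groups. The first concerns generation. Ben Dana *et al.* [5] introduced both rates for the smaller class of incoherent operations (IOs). They found noisy channels with zero capacity and positive cost in that class, which is already irreversible for states. Under MIOs, the capacity is the largest increase in the relative entropy of coherence that one channel use can cause [6], and no reference system is needed to evaluate it [8].

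The second group concerns simulation. The one-shot cost is a smoothed robustness, and the zero-error rate is its additive, unsmoothed version [6]. With vanishing error this gives only a regularized expression [7], [9]. Liu and Yuan [9] also state an irreversibility result. As we understand it, their comparison is with non-adaptive extraction, and their lower bound on the cost is the entropy increase just mentioned. Adaptive protocols attain that bound, so it cannot separate $C_{\rm sim}$ from $C_{\rm gen}$.

The strongest characterization of the cost that we know of follows from the generalized Stein lemma of Gao, Ji and Liu [10]. At every fixed error, it identifies the cost with the regularized channel relative entropy to the set of MIOs. This is still a limit over the number of uses. For a fixed pair of channels, the computation of the regularized relative entropy is studied in [11].

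Our tool is complex interpolation [12], which Pisier [13] applied to the operator norms on $\ell_1$ and $\ell_2$. Li, Qiu and Zhang [14] recently combined interpolation, duality and tensor multiplicativity to find exponents for soft covering. We use that combination for a different pair of norms.

### B. Main Contributions

1. We give a single-letter formula for $C_{\rm sim}$, with an exponential strong converse, and deduce that the cost is additive (Theorem 2 and Corollary 1).
2. We approximate the cost by a semidefinite program (SDP) of polynomial size (Theorem 3).
3. We determine exactly which qubit gates are reversible (Theorem 4).
4. We construct gates with almost maximal cost and bounded capacity, and gates whose cost diverges while their capacity tends to zero (Theorem 5).

Section II defines the two tasks, and Section III derives the formula. Qubit gates are treated in Section IV and large gates in Section V. Section VI concludes.

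### C. Notation

All spaces are finite-dimensional, and logarithms are natural. We write $\|\cdot\|$ for the operator norm, or the Euclidean norm of a vector, and $\|\cdot\|_1$ for the trace norm. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$.

The map $\Delta$ deletes off-diagonal entries, $S$ is the von Neumann entropy, and $C_r(\rho)=S(\Delta\rho)-S(\rho)$. For a unit vector, $H(\psi)=-\sum_x|\psi_x|^2\ln|\psi_x|^2$. The state $\Psi_K$ is the projector onto $K^{-1/2}\sum_{j=1}^K|j\rangle$.

## II. System Model

Let $\mathcal N:A\to B$ be a channel, and put $d=\max\{|A|,|B|\}$. Fix a Stinespring isometry $V:A\to B\otimes E$ with $|E|\le d^2$. Composite systems carry product bases.

An $(n,K,\epsilon)$-*simulation* is an MIO $\Lambda$ such that $\widetilde{\mathcal N}=\Lambda(\Psi_K\otimes\cdot)$ satisfies
$$\tfrac12\|\widetilde{\mathcal N}-\mathcal N^{\otimes n}\|_\diamond\le\epsilon .$$
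The cost $C_{\rm sim}(\mathcal N)$ is the infimum of $\limsup_n\frac1n\ln K_n$ over sequences of $(n,K_n,\epsilon_n)$-simulations with $\epsilon_n\to0$.

A generation protocol starts from a diagonal state and interleaves $n$ uses of $\mathcal N$ with MIOs, keeping an arbitrary quantum memory. The capacity $C_{\rm gen}(\mathcal N)$ is the largest rate $\frac1n\ln K$ at which such protocols produce $\Psi_K$ with fidelity tending to one.

**Theorem 1** ([5], [6]). *With the supremum taken over all reference systems and joint states,*
$$C_{\rm gen}(\mathcal N)=\sup_\rho\big[C_r((\mathcal N\otimes{\rm id})\rho)-C_r(\rho)\big]\le C_{\rm sim}(\mathcal N)\le\ln|B|.$$

We also need the one-shot criterion of [6], whose short proof we recall.

**Lemma 1** ([6]). *If $\widetilde{\mathcal N}=\Lambda(\Psi_K\otimes\cdot)$ for an MIO $\Lambda$, then there are diagonal states $\delta_x$ with $\widetilde{\mathcal N}(|x\rangle\langle x|)\le K\delta_x$ for every basis input $x$. For $K\ge2$ the converse holds.*

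*Proof.* Since $\Psi_K\le I$, we may take $\delta_x=\Lambda(I/K\otimes|x\rangle\langle x|)$.

Conversely, measure $\{\Psi_K,I-\Psi_K\}$ on the resource. On the first outcome, apply $\widetilde{\mathcal N}$. On the second, measure $x$ and prepare $(K\delta_x-\widetilde{\mathcal N}(|x\rangle\langle x|))/(K-1)$. This channel sends each basis state $|j,x\rangle$ to $\delta_x$, so it is an MIO. ∎

For unitaries, the capacity reduces to the expression found for IOs in [5].

**Lemma 2.** *For a unitary $U$, $C_{\rm gen}(U)=\max_\psi[H(U\psi)-H(\psi)]$.*

*Proof.* Theorem 1 gives "$\ge$". For the other direction, note that $U$ changes neither the total entropy nor the basis distribution of the reference. After conditioning on the basis value of the reference, it suffices to bound $S(\Delta(U\rho U^\dagger))-S(\Delta\rho)$ for states $\rho$ on $A$.

Put $h(g)=-\sum_x|g_x|^2\ln|g_x|^2$, and let $g$ be a circular complex Gaussian vector with covariance $\rho$. Each $|g_x|^2$ is exponential with mean $\rho_{xx}$. Hence $\mathbb E\,h(g)-S(\Delta\rho)$ does not depend on $\rho$, and the difference to be bounded equals
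$$\mathbb E[h(Ug)-h(g)]=\mathbb E\Big[\|g\|^2\big(H(Ug/\|g\|)-H(g/\|g\|)\big)\Big].$$
The claim follows from $\mathbb E\|g\|^2=1$. ∎

## III. Simulation Cost of a General Channel

Regard a vector $\xi\in B\otimes E$ as a $|B|\times|E|$ matrix, so that its marginal on $B$ is $\xi\xi^\dagger$. Define
$$\|\xi\|_c^2=\min\{\operatorname{tr}D:\ D\text{ diagonal},\ D\ge\xi\xi^\dagger\}.$$
For $T:A\to B\otimes E$ and $Y:B\otimes E\to A$, put
$$\|T\|_c=\max_x\big\|T|x\rangle\big\|_c,\qquad \|Y\|_*=\max_{\|T\|_c\le1}|\operatorname{tr}YT|.$$

**Lemma 3.** *These are norms, with the following properties.*

- *(a) We have $\|T|x\rangle\|\le\|T\|_c$. The ratios $\|T\|_c/\|T\|$ and $\|Y\|_*/\|Y\|_1$ lie in $[d^{-1/2},d^{1/2}]$.*
- *(b) We have $\|T\otimes T'\|_c\le\|T\|_c\|T'\|_c$ and $\|Y\otimes Y'\|_*\le\|Y\|_*\|Y'\|_*$.*
- *(c) If $|E|=1$, then $\|T\|_c=\max_x\sum_y|T_{yx}|$ and $\|Y\|_*=\sum_x\max_y|Y_{xy}|$.*

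The proof is in Appendix A.

A *family* is a bounded continuous matrix-valued function on the strip $0\le\operatorname{Re}z\le1$ that is analytic in the interior. For $0<\theta<1$, every family satisfies the Poisson formula [12, Sec. 4.3]
$$G(\theta)=\sum_{j=0}^1\int_{\mathbb R}G(j+it)P_j(t)\,dt,\qquad P_j(t)=\frac{\sin\pi\theta}{2(\cosh\pi t-(-1)^j\cos\pi\theta)}. \tag{1}$$
The kernels $P_0$ and $P_1$ have masses $1-\theta$ and $\theta$. We also use the three-lines theorem: if a fixed norm of $G$ is at most $a$ on the left boundary and at most $b$ on the right, then it is at most $a^{1-\theta}b^\theta$ at $\theta$.

Write $m_0(G)=\sup_t\|G(it)\|$ and $m_1(G)=\sup_t\|G(1+it)\|_c$, and define
$$C_\theta(\mathcal N)=2\ln\inf\{m_1(G):\ G(\theta)=V,\ m_0(G)\le1\}. \tag{2}$$
This is a convex optimization involving one copy of the channel. The constant family gives $C_\theta\le\ln d$. The three-lines theorem applied to $G(z)|x\rangle$ gives $C_\theta\ge0$.

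Multiplying $G$ by $e^{s(z-\theta)}$, with $s$ real, changes $m_1/m_0$ arbitrarily while preserving $G(\theta)$ and $m_0^{1-\theta}m_1^\theta$. Therefore
$$e^{\theta C_\theta/2}=\inf_{G(\theta)=V}m_0^{1-\theta}m_1^\theta=\inf_{G(\theta)=V}\max\{m_0,m_1\}. \tag{3}$$
The last expression is the complex interpolation norm of $V$ between $\|\cdot\|$ and $\|\cdot\|_c$.

**Theorem 2.** *There is a number $\kappa\ge1$, depending only on $d$ and polynomially bounded in $d$, such that for all $0<\theta\le\frac12$,*
$$C_\theta(\mathcal N)-\kappa\theta^{1/8}\le C_{\rm sim}(\mathcal N)\le C_\theta(\mathcal N).$$
*In particular,*
$$C_{\rm sim}(\mathcal N)=\lim_{\theta\downarrow0}C_\theta(\mathcal N).$$
*At any fixed smaller rate, the simulation error tends to one exponentially in $n$.*

The theorem follows from Lemmas 4–6 below.

### A. Achievability

The simulation uses a fixed amount of coherence per channel use, together with a reserve that does not depend on $n$. The error decays exponentially in the size of the reserve.

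**Lemma 4.** *Let $R>C_\theta$ and $0<\epsilon<1$. For every $n$ there is an $(n,K,4\epsilon)$-simulation with $K=\lceil e^{nR}\epsilon^{-2/\theta}\rceil+1$.*

*Proof.* Choose $G$ feasible in (2) with $m_1(G)\le e^{R/2}$. Apply (1) to the family $\epsilon^{1-z/\theta}G(z)^{\otimes n}$. By Lemma 3(b), the two integrals give
$$V^{\otimes n}=T_0+T_1,\qquad\|T_0\|\le\epsilon,\qquad\|T_1\|_c\le e^{nR/2}\epsilon^{-1/\theta}.$$
Thus $T=T_1/(1+\epsilon)$ is a contraction with $\|T-V^{\otimes n}\|\le2\epsilon$. Define the channel
$$\widetilde{\mathcal N}(X)=\operatorname{tr}_{E^n}(TXT^\dagger)+\operatorname{tr}[(I-T^\dagger T)X]\,|0\rangle\langle0|.$$
The first term is within $4\epsilon$ of $\mathcal N^{\otimes n}$ in diamond norm. The second has diamond norm $\|I-T^\dagger T\|\le4\epsilon$.

For each basis input, the output is dominated by a diagonal matrix of trace at most $\|T\|_c^2+1\le K$. Lemma 1 now supplies the MIO. ∎

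Taking $\epsilon=1/n$ proves $C_{\rm sim}\le C_\theta$.

### B. Converse

Call a family $Y$ a $(\theta,R)$-*witness* if, for some state $\rho$ on $A$ and all real $t$,
$$Y(\theta)=\rho V^\dagger,\qquad\|Y(it)\|_1\le1,\qquad\|Y(1+it)\|_*\le e^{-R/2}. \tag{4}$$

**Lemma 5.** *If a $(\theta,R)$-witness exists, every $(n,K,\epsilon)$-simulation satisfies*
$$1-\epsilon\le(Ke^{-nR})^{\theta/2}.$$
*In particular, $C_{\rm sim}\ge R$.*

*Proof.* Feed $n$ copies of a purification of $\rho$ to $\widetilde{\mathcal N}$ and to $\mathcal N^{\otimes n}$. Let $F$ be the fidelity of the outputs, so that $1-\epsilon\le\sqrt F$.

Let $\widetilde V:A^n\to B^n\otimes E'$ dilate $\widetilde{\mathcal N}$. By Uhlmann's theorem there is a contraction $Q:E'\to E^n$ such that $T=(I\otimes Q)\widetilde V$ satisfies
$$\sqrt F=\big|\operatorname{tr}[(\rho V^\dagger)^{\otimes n}T]\big|.$$
We have $\|T\|\le1$. Moreover, Lemma 1 gives
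$$\operatorname{tr}_{E^n}T|x\rangle\langle x|T^\dagger\le\widetilde{\mathcal N}(|x\rangle\langle x|)\le K\delta_x,$$
so $\|T\|_c\le\sqrt K$.

By (4) and Lemma 3(b), the function $\operatorname{tr}[Y(z)^{\otimes n}T]$ has modulus at most $1$ on the left boundary and at most $\sqrt K e^{-nR/2}$ on the right. Its modulus at $\theta$ is $\sqrt F$. The three-lines theorem finishes the proof. ∎

**Lemma 6.** *For $0<\theta\le\frac12$ there is a $(\theta,C_\theta-\kappa\theta^{1/8})$-witness.*

*Proof.* Here $O_d(\cdot)$ hides factors polynomial in $d$ and independent of $\theta$ and $V$. Duality gives a family that nearly satisfies (4), and we then correct its value at $\theta$.

*Step 1: Duality.* In finite dimensions, Calderón's theorem [12, Cor. 4.5.2] says that the dual of a complex interpolation norm equals the interpolation norm between the dual norms. By (3), there is thus a family $Z$ with $\operatorname{tr}Z(\theta)V=1$ whose two dual boundary norms are at most $e^{\theta^2-\theta C_\theta/2}$. After multiplication by a suitable $e^{s(z-\theta)}$,
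$$\|Z(it)\|_1\le1,\qquad\|Z(1+it)\|_*\le e^{\theta-C_\theta/2}.$$
Lemma 3(a) gives $\|Z(1+it)\|_1\le e\sqrt d$. Hence $\|Z(\theta)\|_1\le(e\sqrt d)^\theta=1+O_d(\theta)$.

Take a singular value decomposition $Z(\theta)=\sum_js_j|a_j\rangle\langle b_j|$. Since $\sum_js_j\langle b_j|V|a_j\rangle=1$,
$$\sum_js_j\|b_j-Va_j\|^2=2\Big(\sum_js_j-1\Big)=O_d(\theta).$$
With $\sigma=\sum_js_j|a_j\rangle\langle a_j|$, the Cauchy–Schwarz inequality gives $\|Z(\theta)-\sigma V^\dagger\|=O_d(\theta^{1/2})$.

*Step 2: Mixing.* Put $\eta=\theta^{1/8}$ and
$$Z'=(1-\eta)Z+\eta V^\dagger/|A|,\qquad\sigma'=(1-\eta)\sigma+\eta I/|A|.$$
We still have $\operatorname{tr}Z'(\theta)V=1$, $\|Z'(it)\|_1\le1$ and $\|Z'(\theta)-\sigma'V^\dagger\|=O_d(\theta^{1/2})$.

Write $Z'(\theta)=\rho'V'^\dagger$ with $\rho'\ge0$ and $V'$ an isometry. Multiplying by adjoints shows that $\|\rho'^2-\sigma'^2\|=O_d(\theta^{1/2})$. The inequality $\|\sqrt X-\sqrt{X'}\|\le\|X-X'\|^{1/2}$ for positive matrices then gives $\|\rho'-\sigma'\|=O_d(\theta^{1/4})$. Now
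$$\sigma'(V-V')^\dagger=(\sigma'V^\dagger-Z'(\theta))+(\rho'-\sigma')V'^\dagger,$$
and $\sigma'\ge\eta I/d$. It follows that $\|V-V'\|=O_d(\theta^{1/8})$.

*Step 3: Rotation.* There is a unitary $W$ on $B\otimes E$ with $WV=V'$ and $\|W-I\|\le4\|V-V'\|$. If $\|V-V'\|\ge\frac12$, any unitary with $WV=V'$ will do. Otherwise set
$$X=V'V^\dagger+(I-V'V'^\dagger)(I-VV^\dagger).$$
Then $\|X-I\|\le2\|V-V'\|<1$, $XV=V'$ and $X^\dagger XV=V$. So $W=X(X^\dagger X)^{-1/2}$ has the required properties.

Define $Y=Z'W/\operatorname{tr}\rho'$, noting that $\operatorname{tr}\rho'=\|Z'(\theta)\|_1\ge1$. The first two conditions in (4) hold with $\rho=\rho'/\operatorname{tr}\rho'$. On the right boundary,
$$\|Y\|_*\le\|Z'\|_*+\sqrt d\,\|Z'\|_1\|W-I\|\le e^{-C_\theta/2}+O_d(\theta^{1/8}).$$
Since $e^{-C_\theta/2}\ge d^{-1/2}$, this is at most $\exp(-C_\theta/2+\kappa\theta^{1/8}/2)$ for a polynomially bounded $\kappa$. ∎

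Lemmas 5 and 6 give the lower bound in Theorem 2. Any rate below $C_{\rm sim}$ is below $C_\theta-\kappa\theta^{1/8}$ for small $\theta$, so they also give the exponential strong converse.

### C. Additivity and Evaluation

**Corollary 1.** $C_{\rm sim}(\mathcal N_1\otimes\mathcal N_2)=C_{\rm sim}(\mathcal N_1)+C_{\rm sim}(\mathcal N_2)$.

*Proof.* Separate simulation gives "$\le$". By Lemma 3(b), the tensor product of a $(\theta,R_1)$-witness and a $(\theta,R_2)$-witness is a $(\theta,R_1+R_2)$-witness. Apply Lemmas 5 and 6 and let $\theta\downarrow0$. ∎

**Theorem 3.** *For $0<\epsilon<1$ there is an explicit SDP, of size polynomial in $d$ and $1/\epsilon$, whose value $\lambda$ satisfies $|\ln\lambda-C_{\rm sim}(\mathcal N)|\le\epsilon$.*

The program and the proof are in Appendix B.

**Remark 1.** By [10, Theorems 1 and 11] and the one-shot result of [6], the cost also equals the Stein exponent for testing $\mathcal N^{\otimes n}$ in parallel against all MIOs. Theorems 2 and 3 therefore remove the regularization from that exponent as well.

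## IV. Qubit Gates

We first add a nonnegative term to the bound $C_{\rm sim}\ge C_{\rm gen}$. The argument differentiates the Riesz–Thorin test functions and keeps the Poisson kernel, in the manner of Hirschman [15] and of the recoverability bounds in [16].

For a unit vector $\psi$, let $\psi(z)$ have entries $\psi_x|\psi_x|^z$, with zero entries left at zero.

**Proposition 1.** *Let $U$ be a unitary in any dimension. Let $\{p_j,\psi_j\}$ be a finite ensemble of unit vectors, and put $\phi_j=U\psi_j$ and*
$$g(t)=\Big\|\sum_jp_j|\psi_j(it)\rangle\langle\phi_j(it)|\Big\|_1\le1.$$
*Then*
$$C_{\rm sim}(U)\ge\sum_jp_j[H(\phi_j)-H(\psi_j)]+\int_{\mathbb R}\frac{\pi(1-g(t))}{\cosh\pi t-1}\,dt. \tag{5}$$

*Proof.* Take $|E|=1$. Let $G(\theta)=U$ and $m=\max\{m_0(G),m_1(G)\}$. Consider
$$f(z)=\sum_jp_j\sum_y\overline{\phi_{j,y}}\,|\phi_{j,y}|^{-z}\,\big(G(z)\psi_j(z)\big)_y,$$
where terms with $\phi_{j,y}=0$ are omitted.

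On the left boundary, $|f(it)|\le mg(t)$. On the right boundary, $\psi_j(z)$ has $\ell_1$ norm one and the coefficients $\overline{\phi_{j,y}}|\phi_{j,y}|^{-z}$ have modulus one. Lemma 3(c) then gives $|f(1+it)|\le m$. By (1),
$$|f(\theta)|\le m\Big(1-\int(1-g)P_0\Big).$$
The value $f(\theta)$ does not depend on $G$, and differentiation at $\theta=0$ gives
$$f(\theta)=1+\frac\theta2\sum_jp_j[H(\phi_j)-H(\psi_j)]+O(\theta^2).$$
Taking the infimum over $G$ in (3), we obtain
$$C_\theta\ge\frac2\theta\ln|f(\theta)|+\frac2\theta\int(1-g)P_0 .$$
Theorem 2 and Fatou's lemma yield (5) as $\theta\downarrow0$. ∎

**Theorem 4.** *A qubit unitary $U$ satisfies $C_{\rm sim}(U)=C_{\rm gen}(U)$ if and only if $|U_{00}|^2\in\{0,\frac12,1\}$.*

*Proof.* If $|U_{00}|^2\in\{0,1\}$, then $U$ is an MIO and both rates vanish. If $|U_{00}|^2=\frac12$, Theorem 1 with input $|0\rangle$ shows that both equal $\ln2$.

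Conversely, suppose that the rates agree. Let $\psi_1$ attain the maximum in Lemma 2, and let $\psi_2$ be a unit vector orthogonal to it. Orthogonal qubit states have the same entropy $H$, so $\psi_2$ is also a maximizer. Apply (5) with $p_1=p_2=\frac12$. The integral must vanish, and continuity gives $g(t)=1$ for all $t$.

By trace-norm duality, for each $t$ some unitary maps $\psi_j(it)$ to $\phi_j(it)$ for both $j$. Hence
$$|\langle\psi_1(it)|\psi_2(it)\rangle|=|\langle\phi_1(it)|\phi_2(it)\rangle|\quad\text{for all }t. \tag{6}$$
If $\psi_1=(a,b)$, then $\psi_2=(-\bar b,\bar a)$ up to a phase, and the left side of (6) is
$$2|ab|\,\big|\sin(t\ln|a/b|)\big|,$$
read as zero when $ab=0$. The right side has the same form in the entries of $\phi_1$.

If this function is not identically zero, its maximum $2|ab|$ determines the entropy, so $H(\phi_1)=H(\psi_1)$. If it is identically zero, both entropies lie in $\{0,\ln2\}$. In either case $C_{\rm gen}(U)\in\{0,\ln2\}$.

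By Lemma 2, capacity zero forces $H(U|0\rangle)=0$, so $|U_{00}|^2\in\{0,1\}$. Capacity $\ln2$ forces $U$ to map a basis vector to a vector of entropy $\ln2$, so $|U_{00}|^2=\frac12$. ∎

## V. Gates in Large Dimension

No channel in dimension $d$ costs more than $\ln d$. The next theorem shows that almost all of this amount can be unrecoverable.

**Theorem 5.** *There is an absolute constant $c$ with the following property. For every sufficiently large $d$ there is a projector $\Pi$ on $\mathbb C^d$ such that, for every integer $m\ge1$, the gate $U_m=e^{i\pi\Pi/m}$ satisfies*
$$C_{\rm gen}(U_m)\le\frac cm,\qquad C_{\rm sim}(U_m)\ge\frac{\ln d-4\ln\ln d-c}{m}.$$

For $m=1$ the capacity is bounded and the cost is $(1-o(1))\ln d$. For $m=\lceil\sqrt{\ln d}\rceil$ the capacity tends to zero and the cost to infinity.

### A. Upper Bound on the Capacity

A gate generates little coherence if it acts nontrivially only on a subspace whose vectors are all spread out. Define
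$$M(\Pi)=\max\Big\{\frac1d\sum_xf_x^2\ln^2(e+f_x):\ f_x=\sqrt d\,|\psi_x|,\ \Pi\psi=\psi,\ \|\psi\|\le1\Big\}.$$

**Lemma 7.** *For real $s$, $C_{\rm gen}(e^{is\Pi})\le\big(6+8\sqrt{M(\Pi)}\big)|s|$.*

*Proof.* Let $\phi=e^{is\Pi}\psi$ for an arbitrary unit vector $\psi$. Put $f_x=\sqrt d\,|(\Pi\phi)_x|$ and $g_x=\sqrt d\,|\phi_x|$. The function $w\mapsto|w|^2\ln|w|^2$ is continuously differentiable on $\mathbb C\cong\mathbb R^2$, and the derivatives of the $|\phi_x|^2$ sum to zero. Thus
$$\Big|\frac{d}{ds}H(\phi)\Big|=\Big|\sum_x2\operatorname{Re}\big(i\bar\phi_x(\Pi\phi)_x\big)\ln g_x^2\Big|\le\frac4d\sum_xf_xg_x|\ln g_x|.$$
For all $f,g\ge0$,
$$fg|\ln g|\le f/e+2fg\ln(e+f)+g^2.$$
The first term covers $g\le1$, and the second covers $1<g\le(e+f)^2$. In the remaining case, both $f$ and $\ln g$ are at most $\sqrt g$.

The averages of $f_x^2$ and $g_x^2$ are at most one. By Cauchy–Schwarz, the derivative therefore has modulus at most $4(1/e+2\sqrt{M(\Pi)}+1)$. Integrate and apply Lemma 2. ∎

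### B. Lower Bound on the Cost

For $\Pi$ of rank $k$ with $0<k<d$, let $\mu(\Pi)$ be the largest modulus of an entry of $\Pi-(k/d)I$.

**Lemma 8.** $\displaystyle C_{\rm sim}(I-2\Pi)\ge2\ln\frac{2k(d-k)}{d^2\mu(\Pi)}$.

*Proof.* Take the state $\rho=\frac{\Pi}{2k}+\frac{I-\Pi}{2(d-k)}$ and the constant family
$$Y=\rho(I-2\Pi)=\frac{kI-d\Pi}{2k(d-k)}.$$
Then $\|Y\|_1=1$, and Lemma 3(c) gives $\|Y\|_*\le d^2\mu(\Pi)/(2k(d-k))$. So $Y$ is a witness at the stated rate, and Lemma 5 applies. ∎

### C. Choice of the Subspace

Random subspaces are well known to contain only spread-out vectors. We need the following version, proved in Appendix C.

**Lemma 9.** *For large $d$ there is a projector of rank $k=\lfloor d/\ln^3d\rfloor$ with $M(\Pi)=O(1)$ and $\mu(\Pi)\le6\sqrt{k\ln d}/d$.*

*Proof of Theorem 5.* Take $\Pi$ from Lemma 9. Lemma 7 gives the capacity bound. Since $U_1=I-2\Pi$ and $k\le d/2$, Lemma 8 gives
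$$C_{\rm sim}(U_1)\ge\ln\frac{k}{36\ln d}=\ln d-4\ln\ln d-O(1).$$
Composing $m$ copies of an $(n,K,\epsilon)$-simulation of $U_m$ gives an $(n,K^m,m\epsilon)$-simulation of $U_1$. Hence $mC_{\rm sim}(U_m)\ge C_{\rm sim}(U_1)$. ∎

**Remark 2.** An explicit gate attains half of this gap. Let $q$ be a prime power and $d=q^2+q+1$. A Singer set [17] is a set $D\subset\mathbb Z_d$ of size $q+1$ in which every nonzero residue occurs exactly once as a difference. Let $\Pi$ project onto the characters indexed by $D$.

The difference property gives $|\sum_{a\in D}e^{2\pi iax/d}|^2=q$ for $x\ne0$, so $\mu(\Pi)=\sqrt q/d$. For a unit vector with Fourier coefficients $(c_a)_{a\in D}$, it also gives
$$\frac1d\sum_xf_x^4=1+\sum_{a\ne b}|c_a|^2|c_b|^2\le2.$$
As $\ln^2(e+f)\le2+2f^2$, we get $M(\Pi)\le6$. By Lemmas 7 and 8, the gate $I-2\Pi$ has bounded capacity and cost at least $\ln q$.

**Remark 3.** Restricting the free operations can only raise the cost and lower the capacity. The gaps in Theorems 4 and 5 therefore persist under IOs and every other subclass of the MIOs.

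## VI. Conclusions

We have characterized the MIO simulation cost of an arbitrary channel by a single-letter variational formula, which is additive and can be approximated by an SDP of polynomial size. The theory of channel coherence is irreversible even when extraction is adaptive. This holds for almost every qubit gate, and in large dimension the lost coherence can be almost the maximum possible.

The formula concerns block simulation. Our lower bounds also apply to a simulator that must release each output before receiving the next input, but we have not determined the optimal rate for that stricter task.

## Appendix A: Proof of Lemma 3

For $s>0$,
$$(\xi+\xi')(\xi+\xi')^\dagger\le(1+s)\xi\xi^\dagger+(1+1/s)\xi'\xi'^\dagger.$$
Optimizing over $s$ gives the triangle inequality for $\|\cdot\|_c$. Homogeneity is clear.

Taking traces, and then choosing $D=(\operatorname{tr}\xi\xi^\dagger)I$, gives
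$$\operatorname{tr}\xi\xi^\dagger\le\|\xi\|_c^2\le|B|\operatorname{tr}\xi\xi^\dagger.$$
Together with $\|T\|^2\le\sum_x\|T|x\rangle\|^2$ and duality, this proves definiteness and (a). Tensoring the dominating diagonal matrices proves the first inequality in (b).

Let $\nu$ be the dual of the vector norm $\|\cdot\|_c$, so that $\|Y\|_*=\sum_x\nu(\langle x|Y)$. Write a functional as $\xi\mapsto\operatorname{tr}w\xi$, where $w$ is an $|E|\times|B|$ matrix with columns $w_y$.

The unit ball of $\|\cdot\|_c$ consists of the matrices $\delta^{1/2}Q$ with $\delta$ a diagonal state and $Q$ a contraction. Hence $\nu(w)=\max_\delta\operatorname{tr}(w\delta w^\dagger)^{1/2}$. For $X\ge0$ we have $(\operatorname{tr}\sqrt X)^2=\inf_\tau\operatorname{tr}X\tau^{-1}$, where $\tau$ ranges over positive definite states. Therefore
$$\nu(w)^2=\max_\delta\inf_\tau\sum_y\delta_{yy}\,w_y^\dagger\tau^{-1}w_y=\inf_\tau\max_y\,w_y^\dagger\tau^{-1}w_y. \tag{7}$$
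The minimax theorem applies because the expression is convex in $\tau$ and linear in $\delta$, which ranges over a compact convex set.

Choosing product states $\tau$ in (7) gives $\nu(w\otimes w')\le\nu(w)\nu(w')$, a form of the known additivity of Rényi coherence measures [18]. Summing over basis inputs completes (b). When $|E|=1$, (7) reads $\nu(w)=\max_y|w_y|$, and (c) follows. ∎

## Appendix B: Proof of Theorem 3

We periodize the families in (2), a device from [19], and then sample the boundary. Set $\theta=(\epsilon/2\kappa)^8$ and $\zeta=\epsilon\theta/16$. For a period $L$ and a degree $N$ chosen below, let
$$\Phi(z)=\sum_{|k|\le N}\Phi_ke^{2\pi kz/L},\qquad J=\lceil2\pi N/\zeta\rceil,\qquad t_j=jL/J .$$
The program minimizes $\lambda$ over the matrices $\Phi_k$, subject to
$$\Phi(\theta)=V,\qquad\|\Phi(it_j)\|\le1+\zeta,\qquad\|\Phi(1+it_j)\|_c^2\le\lambda\qquad(0\le j<J). \tag{8}$$
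This is an SDP. Indeed, $\|\xi\|_c^2\le\lambda$ holds exactly when some diagonal $D$ satisfies $\operatorname{tr}D\le\lambda$ and $\begin{pmatrix}D&\xi\\\xi^\dagger&I\end{pmatrix}\ge0$.

*Lower bound on the value.* Bernstein's inequality for trigonometric polynomials holds in any norm, as one sees by applying linear functionals. On each boundary line, it bounds the supremum by the grid maximum times $(1-\pi N/J)^{-1}\le1+\zeta$.

A feasible $\Phi$ thus has $m_0\le(1+\zeta)^2$ and $m_1\le(1+\zeta)\sqrt\lambda$. By (3),
$$C_\theta\le\ln\lambda+4\zeta/\theta.$$

*Upper bound on the value.* Take $G$ feasible in (2) with $m_1(G)\le e^{C_\theta/2+\zeta}$. Then $\|G\|\le2d$ throughout the strip. Define the periodic family
$$G_1(z)=\sum_{l\in\mathbb Z}G(z+ilL)\,e^{\zeta((z+ilL)^2-\theta^2)}.$$
For $|t|\le L/2$, the inequality $e^{-u}\le1/u$ gives
$$\sum_{l\ne0}e^{-\zeta(t+lL)^2}\le\beta:=\frac{10}{\zeta L^2}.$$
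Consequently,
$$m_0(G_1)\le1+\beta,\qquad m_1(G_1)\le(1+\beta)e^{C_\theta/2+2\zeta},\qquad\|G_1(\theta)-V\|\le2d\beta .$$

Let $G_2$ be the Fejér mean of $G_1$ of degree $N$ in the imaginary direction. By Cauchy's theorem it has the form of $\Phi$. It is an average of vertical translates of $G_1$, so it obeys the same boundary bounds.

For $\beta\le1$, Cauchy's estimate shows that $G_1$ is $O(d/\theta)$-Lipschitz on the line $\operatorname{Re}z=\theta$. The Fejér kernel has first absolute moment $O(L/\sqrt N)$. Hence
$$\|G_2(\theta)-V\|\le2d\beta+O\big(dL/(\theta\sqrt N)\big).$$
Choose $L$ and then $N$, both polynomial in $d$ and $1/\epsilon$, so that $\beta\le\zeta/2$ and the right side is at most $\zeta/(2\sqrt d)$. By Lemma 3(a), the family $\Phi=G_2+V-G_2(\theta)$ satisfies (8) with $\lambda=e^{C_\theta+8\zeta}$.

The optimal value therefore obeys $C_\theta-\epsilon/4\le\ln\lambda\le C_\theta+\epsilon/2$. Theorem 2 gives $0\le C_\theta-C_{\rm sim}\le\epsilon/2$, and the claim follows. ∎

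## Appendix C: Proof of Lemma 9

Let $\Gamma$ be a $d\times k$ matrix of independent real standard Gaussians, and let $\Pi$ project onto its complex column span. For a $j\times k$ Gaussian matrix with $j\ge k$, each of the events
$$s_{\max}>\sqrt j+\sqrt k+u,\qquad s_{\min}<\sqrt j-\sqrt k-u$$
for the extreme singular values has probability at most $e^{-u^2/2}$ [20, Thm. II.13].

*The bound on $M$.* There are at most $(ed/j)^j$ sets of $j$ rows. Take $u^2=2j\ln(ed/j)+4\ln d$ and use a union bound. With probability at least $1-1/d$, every submatrix of $j\ge k$ rows has squared norm $O(j\ln(ed/j))$. Also, $s_{\min}(\Gamma)\ge\sqrt d/2$ with probability $1-o(1)$.

On these events, a vector $\psi$ in the range with $\|\psi\|\le1$ equals $\Gamma a$ with $\|a\|\le2/\sqrt d$. Order the numbers $f_x=\sqrt d\,|\psi_x|$ decreasingly. Then
$$\sum_{x\le j}f_x^2=O\big(j\ln(ed/j)\big),\qquad f_j^2=O\big(\ln(ed/j)\big)\qquad(j\ge k).$$
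Since $f_x\le\sqrt d$, the first $k$ coordinates contribute
$$O\big((k/d)\ln(ed/k)\ln^2d\big)=o(1)$$
to the average defining $M(\Pi)$. Since $\ln^2(e+f)\le2+2f^2$, the others contribute
$$O\Big(\frac1d\sum_{j\le d}\ln^2(ed/j)\Big)=O(1).$$

*The bound on $\mu$.* The matrix $\Pi$ is a uniformly random real projector of rank $k$. For a fixed real unit vector $v$ and $0<u<1$, [21, Lemma 2.2] implies
$$\Pr\{|v^T\Pi v-k/d|>uk/d\}\le2e^{-ku^2/12}.$$
Apply this with $u=6\sqrt{(\ln d)/k}$ to the $d^2$ vectors $e_x$ and $(e_x\pm e_y)/\sqrt2$, $x<y$. By polarization, $\mu(\Pi)\le uk/d$ with probability at least $1-2/d$. For large $d$, both bounds therefore hold together with positive probability. ∎
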